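\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\NI}{\noindent}
\newcommand{\vsp}{\vskip 1em}
\newcommand{\clb}{{\cal B}}
\newcommand{\cld}{{\cal D}}
\newcommand{\clh}{{\cal H}}
\newcommand{\clq}{{\cal Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\head}[1]{\vsp\NI{\bf #1: }}
\def\qed{\hfill\vrule height6pt width6pt depth0pt}
\begin{document}
\sloppy

\centerline{\large\bf Pure translation invariant states are not classifiable}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{\bf Abstract}
\bigskip

Let $\theta$ be the shift on the spin chain $\otimes_{\IZ}M_d$, and call two invariant states isomorphic if an automorphism commuting with $\theta$ carries one to the other. For every $0<s<\log d$ we prove that the pure invariant states of mean entropy $s$ fall into continuum many isomorphism classes, and that they cannot be classified by countable structures. None of the states we construct is isomorphic to a state with Kolmogorov's property. The same construction gives pure states whose dynamics is not isomorphic to its time reversal. Our invariants come from the observables whose translates can all be measured at once. We build pure states whose excitations look, to every such observable, like excitations of a mixed state.

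\section{Introduction:}

Let $\clb=\otimes_{\IZ}M_d$, $d\ge2$, be the quantum spin chain and let $\theta$ be its shift. Invariant states $\omega,\omega'$ on two such chains are {\it isomorphic} if $\omega'=\omega\alpha$ for a $*$-isomorphism $\alpha$ intertwining the shifts. Let $(\clh,\pi,\Omega)$ be the GNS triple of $\omega$, and let $F_{j]}$ be the support projection of the vector state in the half chain algebra $\pi(\clb_{[j,\infty)})''$. Following Mohari [Mo1], we say that $\omega$ has {\it Kolmogorov's property} if
\begin{equation}\label{K}
F_{j]}\downarrow|\Omega\ra\la\Omega|\qquad\mbox{as }j\to-\infty .
\end{equation}

In [Mo1] this property is expressed through the Markov map on the corner algebra of $F_{0]}$ and is shown to imply purity. That paper raises the question of how far it is from being necessary. The sequel [Mo2] proposes to classify invariant states up to isomorphism, on the model of Ornstein's theory, and asks whether the mean entropy $s(\omega)$ is a complete invariant for factor states. It also gives a pure state for which (\ref{K}) fails. But (\ref{K}) refers to one choice of half chain, whereas the classical Kolmogorov property asks only that some good filtration exist. Two questions therefore remain. Is every pure invariant state isomorphic to one with Kolmogorov's property? Can the pure invariant states be classified, by entropy or otherwise?

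\vsp
The usual invariants give little help. Any two pure states of $\clb$ are related by an automorphism [Po]. They all generate a type I factor and have zero Connes--Narnhofer--Thirring entropy. The half chain factor can have many types [LY], but an isomorphism need not respect half chains. The isomorphism theorem for Connes--St\o rmer shifts [NP] and the non-classification theorems of [FW,KLP] concern von Neumann algebras with a faithful invariant state, so they do not apply. We know of no published proof that two pure invariant states of the same chain can be non-isomorphic.

\vsp
We answer both questions in the negative. For every $d\ge2$ and every $0<s<\log d$ we prove the following.

\vsp
\NI (a) There is a weak$^*$ continuous family $(\omega_t:t\in c_0)$ of pure invariant states of mean entropy $s$ which meets continuum many isomorphism classes and is not classifiable by countable structures. Thus no Borel assignment of numbers, sequences of numbers, countable groups or other countable structures is a complete invariant for pure states (Theorem 5.1).

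\NI (b) No $\omega_t$ is isomorphic to a state with Kolmogorov's property, in either direction of the shift (Theorem 5.2).

\NI (c) There is a pure invariant state $\omega$ of mean entropy $s$ for which $(\clb,\theta,\omega)$ and $(\clb,\theta^{-1},\omega)$ are not isomorphic (Theorem 5.3).

\vsp
The states $\omega_t$ have the same $W^*$-dynamical system and the same restriction to the diagonal subalgebra. Statements (a) and (c) are analogues for pure states of the theorems of Ornstein and Shields [OS] and of Foreman and Weiss [FW]. As a by-product, these states contradict the zero entropy density conjecture [FZ], which is equivalent to half chain Haag duality for pure invariant states [LvL]. Our method does not decide the classification problem at $s=0$.

\vsp
In Section 2 we introduce the set $\clq$ of effects whose translates are jointly measurable. It is preserved by every isomorphism, however non-local. We show that under Kolmogorov's property such effects can locate a local excitation.

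\vsp
Section 3 contains the finite dimensional step. We cut a tensor power of a faithful state down to a random subspace of fixed relative dimension. This makes each tensor factor almost independent of the environment, at a bounded cost in entropy. The subspace detects errors, but the tests that would identify an error cannot be performed together. Approximation by block states goes back to [FNW], and hiding entropy from local observation resembles [OW]. The incompatibility of the tests is a form of information locking [DHLST,HLSW].

\vsp
Section 4 contains the main construction. Iterating the step, and planting rare long blocks of an auxiliary state $\phi$ at each stage, we obtain a pure state. We prove that $\clq$ detects these blocks, so that every isomorphism must respect them. The last section derives (a), (b) and (c).

\section{Joint measurements and Kolmogorov's property:}

We write $\clb_X$ for the algebra of the sites in $X$, $\clb_r=\clb_{[-r,r]}$, and $\|x\|_\chi=\chi(x^*x)^{1/2}$ for a state $\chi$. The von Neumann entropy and relative entropy are $S(\cdot)$ and $S(\cdot\|\cdot)$. The mean entropy
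$$s(\omega)=\lim_N N^{-1}S(\omega|_{[1,N]})=\inf_N N^{-1}S(\omega|_{[1,N]})$$
is affine and weak$^*$ upper semicontinuous on invariant states [BR].

\vsp
An {\it effect} is an element $0\le Q\le1$. A finite family $(Q_j:j\in J)$ of effects in a unital $C^*$-algebra is {\it jointly measurable} if the algebra contains elements $M_y\ge0$, $y\subseteq J$, with
$$\sum_yM_y=1,\qquad Q_j=\sum_{y\ni j}M_y .$$
An infinite family is jointly measurable if all its finite subfamilies are. Commuting effects are jointly measurable. The property passes to subfamilies, to convex combinations of families and to images under unital positive maps. It also passes to a union of families that are jointly measurable inside mutually commuting subalgebras. We set
$$\clq=\{Q\in\clb:\ (\theta^j(Q):j\in\IZ)\mbox{ is a jointly measurable family of effects}\}.$$
Any isomorphism $\alpha$ with $\alpha\theta=\theta^{\pm1}\alpha$ maps $\clq$ onto $\clq$.

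\head{LEMMA 2.1} Let $(Q_j:j\in\IZ)$ be jointly measurable and $Q_{j+N}=\theta^N(Q_j)$. Then $Q=N^{-1}\sum_{j=1}^N\theta^{-j}(Q_j)$ belongs to $\clq$.

\head{PROOF} By periodicity $\theta^i(Q)=N^{-1}\sum_{j=1}^N\theta^{-j}(Q_{i+j})$. This is an average of $N$ jointly measurable families indexed by $i$. \qed

\vsp
We say that an invariant state {\it admits counters} if there are a unit vector $\xi\perp\Omega$ and $c>0$ such that, for every large integer $\Lambda$, some $Q\in\clq$ satisfies
\begin{equation}\label{counter}
\sum_{j=1}^\Lambda\theta^j(Q)\le2,\qquad
\la\xi,\pi(Q)\xi\ra\ge\max\left(\tfrac12\|Q\|,\;c\Lambda^{-1/2}\right).
\end{equation}
One may think of $\theta^j(Q)$ as the click of a counter at site $j$. Clicks are sparse in every state, yet the counter at the origin responds to $\xi$. This property is invariant under isomorphism and under replacing $\theta$ by $\theta^{-1}$.

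\vsp
The next proof uses an interpolation in the style of the area theorem of coding theory [MMU]. It then applies the measurement of [BT], whose marginals are easy to compute for the reason observed in [LdW].

\head{THEOREM 2.2} A state with Kolmogorov's property admits counters.

\head{PROOF} Put $\eta=1/24$. Take a unitary $u\in\clb_{\{0\}}$ with $\omega(u)=0$, for instance a cyclic permutation of an eigenbasis of the one site density. Let $\xi=\pi(u)\Omega$ and choose $g\ge1$ with $\|F_{1-g]}\xi\|^2\le\eta$. Let $\Lambda$ be large, $\lambda=\eta/\Lambda$, and let $N\ge\Lambda$ be large in terms of $\lambda$. Denote by $\rho$ the density of $\omega$ on $[1,Ng]$. For $X\subseteq\{1,\dots,N\}$ put
$$u_j=\theta^{jg}(u),\qquad u_X=\prod_{j\in X}u_j,\qquad\rho_X=u_X\rho u_X^* .$$

For $\sqrt\lambda\le\kappa\le1$ let $p=\lambda/\kappa$. Choose $D\subseteq\{1,\dots,N\}$ by keeping each point independently with probability $\kappa$. Then choose $X\subseteq D$ by keeping each point with probability $p$. Let $\sigma=\IE[\rho_X|D]$. For $j\in D$, conditioning on whether $j\in X$ gives $\sigma=(1-p)\sigma_{j,0}+p\sigma_{j,1}$. We write
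$$f(\kappa)=\frac1N\big(\IE S(\sigma)-S(\rho)\big),\qquad
\av(\cdot)=\frac1N\sum_{j=1}^N\IE[\,\cdot\,|\,j\in D].$$

We first estimate $f$ at the end points. The number $Nf(1)$ is the mutual information between $X$ and the quantum system. By the chain rule it is the sum over $j$ of the information about $1_{j\in X}$, given $X\cap(j,N]$. Kaplansky's theorem, applied to $1-F_{1-g]}$, gives a local effect $x\in\clb_{[1-g,\infty)}$ with $\omega(x)\le\lambda$ and $\omega(u^*xu)\ge1-2\eta$. For all but boundedly many $j$ the effect $\theta^{jg}(x)$ lies in $\clb_{[1,Ng]}$, and it commutes with $u_i$ for $i<j$. Undo the known unitaries $u_i$, $i>j$, and measure this effect. The outcome is positive with probability at most $2\lambda$, and with conditional probability at least $1-2\eta$ if $j\in X$. So it carries information at least $\lambda[(1-2\eta)\log(1/2\lambda)-\log2]$. Hence
$$f(1)\ge(1-3\eta)\lambda\log(1/\lambda).$$
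On the other hand $Nf(\kappa)$ is at most the entropy of $X$ given $D$. This gives $f(\sqrt\lambda)\le(\frac12+\eta)\lambda\log(1/\lambda)$.

By the mean value theorem in the variable $\log\kappa$, there is a $\kappa$ with $f'(\kappa)\ge(1-8\eta)p$. Fix it. Put $S_j(z)=S((1-z)\sigma_{j,0}+z\sigma_{j,1})$. Differentiating the law of $D$ and the parameter $p=\lambda/\kappa$ separately, we find
\begin{equation}\label{area}
(1-8\eta)p\le f'(\kappa)=\av\big(S_j(p)-S_j(0)-pS_j'(p)\big)=\av S(\sigma_{j,0}\|\sigma).
\end{equation}

Given $D$, work on the support of $\sigma$ and let
$$\Gamma(x)=\int_0^\infty(\sigma+z)^{-1}x(\sigma+z)^{-1}dz$$
be the derivative of the logarithm at $\sigma$. This map is positive and symmetric for the trace, and $\Gamma(\sigma)=1$. Thus $M_y=\Pr(X=y|D)\,\Gamma(\rho_y)$, $y\subseteq D$, is a measurement; we add the kernel projection of $\sigma$ to $M_\emptyset$. It satisfies
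$$\tr(\sigma M_y)=\Pr(X=y|D),\qquad\sum_{y\ni j}M_y=p\,\Gamma(\sigma_{j,1}).$$
Operator concavity of the logarithm gives
$$S(\sigma_{j,0}\|\sigma)\le\tr(\sigma_{j,0}-\sigma)\Gamma(\sigma_{j,0}-\sigma)
=\frac{p^2}{(1-p)^2}\big(\tr\sigma_{j,1}\Gamma(\sigma_{j,1})-1\big).$$
As $p\le\sqrt\lambda$ is small, (\ref{area}) yields $\av\sum_{y\ni j}\tr(\sigma_{j,1}M_y)\ge1-9\eta$.

Let $M^j$ be the sum of the $M_y$ over those $y$ that contain $j$ and no other point at distance less than $\Lambda$ from $j$. Since $\sigma_{j,1}\le\sigma/p$, the discarded outcomes have average probability at most $2\Lambda\kappa p=2\eta$. So $\av\tr(\sigma_{j,1}M^j)\ge1-11\eta$. Define
$$Q_{jg}=\IE[\,1_{j\in D}\,u_X^*M^ju_X\,],\qquad1\le j\le N,$$
let $Q_i=0$ for the other $i\in[1,Ng]$, and extend by $Q_{i+Ng}=\theta^{Ng}(Q_i)$. This family is jointly measurable and $\|Q_{jg}\|\le\kappa$. Any $\Lambda$ consecutive indices meet at most two periods, and each period contributes at most $1$ to the sum of the corresponding effects. Keeping only the event $j\notin X$, we also get
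$$\frac1N\sum_j\omega(u_j^*Q_{jg}u_j)\ge\kappa(1-p)(1-11\eta)\ge\kappa/2 .$$
The effect $Q\in\clq$ of Lemma 2.1 therefore satisfies the first inequality in (\ref{counter}), as well as $\|Q\|\le\kappa/g$ and $\la\xi,\pi(Q)\xi\ra\ge\kappa/2g$. Since $\kappa\ge(\eta/\Lambda)^{1/2}$, the second inequality follows. \qed

\section{Random subspaces and nearly pure block states:}

Let $\rho$ be a faithful density matrix in $M_q$, $q\ge2$. For $a\in M_q$ put $a^\circ=a-\tr(\rho a)$, and let $a_i$ be the copy of $a$ in the $i$-th factor of $M_q^{\otimes\ell}$.

\head{PROPOSITION 3.1} For every $\eps>0$ there is $\gamma>0$ such that, for all large $\ell$, some density matrix $\rho'\in M_q^{\otimes\ell}$ has the following properties.

\NI (a) $\rho'\le\gamma^{-1}\rho^{\otimes\ell}$ and $|S(\rho')-\ell S(\rho)|\le\log(1/\gamma)$.

\NI (b) $\ell^{-1}\sum_i\|\rho'^{1/2}a^\circ_i\rho'^{1/2}\|_1\le\eps\|a\|$ for all $a\in M_q$.

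\NI (c) For all $b\in M_q$ and all jointly measurable effects $Q_1,\dots,Q_\ell\in M_q^{\otimes\ell}$,
$$\Big|\frac1\ell\sum_i\tr\big(Q_i\,b^\circ_i(\rho'-\rho^{\otimes\ell})(b^\circ_i)^*\big)\Big|\le\eps\|b\|^2 .$$

\head{PROOF} Diagonalize $\rho$, with eigenvalues $p_1,\dots,p_q$. The {\it type} $T$ of a word of length $\ell$ is its vector of letter frequencies. Let $1_T$ be the projection onto the words of type $T$, $n_T$ its rank and $\tau_T=\tr(1_T\,\cdot)/n_T$. Then $\rho^{\otimes\ell}=\sum_TW_T1_T/n_T$ for a probability vector $(W_T)$. Call $T$ {\it typical} if $|T_y-p_y|\le\ell^{-1/3}$ for all $y$. As $\ell\to\infty$, the typical types have total weight tending to $1$, and their ranks tend to infinity uniformly.

Fix $0<\gamma\le1/4$. Let $J_T=\lceil\gamma n_T\rceil$ and $\gamma_T=J_T/n_T$. Choose independent uniformly distributed projections $P_T\le1_T$ of rank $J_T$, and put
$$\rho'=\sum_TW_TP_T/J_T .$$
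Then (a) holds, since $S(\rho')=\ell S(\rho)+\sum_TW_T\log\gamma_T$.

For (b) it suffices to consider matrix units. If $a$ is off-diagonal, then $a_i$ maps each type $T$ on which it does not vanish into a type $T'\ne T$, and $T\mapsto T'$ is injective. Independence gives $\IE\|P_{T'}a_iP_T\|_2^2\le\gamma_{T'}J_T$. Bounding the trace norm by rank and Hilbert--Schmidt norm, we get
$$\IE\|\rho'^{1/2}a_i\rho'^{1/2}\|_1\le\sum_T(W_TW_{T'}\gamma_{T'})^{1/2}
\le\Big(\sum_TW_T\gamma_T\Big)^{1/2}\longrightarrow\sqrt\gamma .$$
If $a=e_{yy}$, then on the range of $1_T$ we have $a_i^\circ=c+(T_y-p_y)$ with $c$ a traceless contraction. Conjugation by unitaries is irreducible on traceless matrices. So Schur's lemma gives $\IE\|P_TcP_T\|_2^2\le J_T^2n_T/(n_T^2-1)\le2\gamma_TJ_T$ when $n_T\ge2$, while $c=0$ when $n_T=1$. In both cases the expectation of the left side of (b) has upper limit at most $\sqrt{2\gamma}$. For small $\gamma$ and large $\ell$, (b) therefore holds with probability greater than $1/2$.

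Keep this $\gamma$. By polarization, (c) need only be checked for finitely many $b$, with a smaller $\eps$. So fix a contraction $b=b^\circ$. We show that the supremum over $(Q_i)$ of the left side of (c) tends to $0$ in expectation, which will finish the proof.

Let $\delta>0$ and fix an integer $k\ge64/(\gamma\delta)^2$. Divide the factors into groups of $k$, ignoring fewer than $k$ of them. By symmetry it suffices to treat the average over $i\le k$. Write $Q_i=\sum_{y\ni i}M_y$ with $y\subseteq\{1,\dots,k\}$. That average equals
\begin{equation}\label{group}
\sum_T\frac{W_T}{n_T}\sum_y\tr(M_yY_{y,T}),\qquad
Y_{y,T}=\frac1k\sum_{i\in y}b_i\Big(\frac{P_T}{\gamma_T}-1_T\Big)b_i^* .
\end{equation}
Each type contributes at most $W_T$ in modulus, so we may suppose $T$ typical. Let $\Pi$ be the sum of the $1_{T'}$ over the types obtained from $T$ by changing at most one letter. It supports every $Y_{y,T}$. Since $\rho$ is faithful, $\tr\Pi\le Cn_T$ for large $\ell$, where $C=2q^2/\min_yp_y$. From $\pm Y_{y,T}\le\delta\Pi+\delta^{1-2k}Y_{y,T}^{2k}$ we obtain the following bound, which does not involve the measurement:
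\begin{equation}\label{moment}
\Big|\sum_y\tr(M_yY_{y,T})\Big|\le C\delta n_T+\delta^{1-2k}\sum_y\tr Y_{y,T}^{2k}.
\end{equation}

We estimate these moments by comparison with Gaussian matrices. Let $G$ be a GUE matrix on the range of $1_T$, normalized by $\IE[GxG]=\tau_T(x)1_T$. Realize $P_T$ as the spectral projection of its $J_T$ largest eigenvalues, and let $c_T$ be the expected mean of these eigenvalues. By the semicircle law $c_T\ge1/2$ for large $\ell$. Unitary invariance and $\IE\tr G=0$ give
$$\IE[G|P_T]=c_T(P_T-\gamma_T1_T)/(1-\gamma_T).$$
With $Z=k^{-1}\sum_{i\in y}b_iGb_i^*$, Jensen's inequality now gives $\IE\tr Y_{y,T}^{2k}\le(2/\gamma)^{2k}\,\IE\tr Z^{2k}$. Uniformly over typical types, $\tau_T(b_1^*b_2)\to|\tr\rho b|^2=0$. Hence, for large $\ell$,
$$\|\IE Z^2\|=\Big\|k^{-2}\sum_{i,i'\in y}\tau_T(b_i^*b_{i'})\,b_i1_Tb_{i'}^*\Big\|\le2/k .$$

Expand $\IE\tr Z^{2k}$ by Wick's formula [MS]. There are at most $4^k$ non-crossing pairings. Each is evaluated by $k$ applications of the completely positive map $x\mapsto\IE[ZxZ]$, whose norm is at most $2/k$. So each contributes at most $(2/k)^kCn_T$. For fixed indices $i$, a crossing pairing gives $n_T^{-k}$ times a product of at most $k-1$ traces of contractions on the range of $1_T$. After averaging over the indices it contributes at most $1/n_T$. Consequently the expectation of the right side of (\ref{moment}), divided by $n_T$, is at most
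$$C\delta+C\delta\Big(\frac{64}{\gamma^2\delta^2k}\Big)^k+o(1)\le2C\delta+o(1).$$
As $\delta$ was arbitrary, (\ref{group}) tends to $0$ in the required sense. \qed

\vsp
We now fix data for the rest of the paper. Let $0<s<\log d$, let $e_{kk'}$ be the matrix units at the origin, and put $e=e_{11}$. Choose a faithful invariant product state $\psi_0$ with $s(\psi_0)=s$ and $\psi_0(e)>1/d$, and a number $\mu$ with $1/d<\mu<\psi_0(e)$. Let $\phi$ be an invariant state with $\phi(e)\le1/d$ which is {\it totally ergodic}, that is,
$$\Big\|\frac1N\sum_{j=1}^N\theta^{gj}(a)-\phi(a)\Big\|_\phi\to0\qquad(a\in\clb,\ g\ge1).$$

A {\it block state} is a state $L^{-1}\sum_{j=1}^L\Theta\theta^j$, where $\Theta$ is the product of copies of one faithful density $\sigma$ over the blocks $kL+[1,L]$, $k\in\IZ$. It is invariant and has mean entropy $S(\sigma)/L$. For a state $\chi$ and $b\in\clb$ we write
$$\chi^b(x)=\chi\big((b-\chi(b))^*\,x\,(b-\chi(b))\big).$$
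For a finite set $I\subset\IZ$ we write $A_I(a)=|I|^{-1}\sum_{j\in I}\theta^j(a)$.

\head{PROPOSITION 3.2} Let $\psi$ be an invariant state with $s(\psi)=s$ and $\psi(e)>\mu$. Let $r\ge1$ and $\eps>0$. Then there exist
\begin{itemize}
\item a block state $\psi'$ with $s(\psi')=s$ and $\psi'(e)>\mu$, and a state $\tilde\psi$ with $\|\tilde\psi-\psi\|\le\eps$;
\item intervals $I_1,\dots,I_K$ of a common length divisible by $r!$, at distance more than $2r$ from each other and from $0$, which are permuted by $j\mapsto-j$;
\item projections $P_i\in\clb_{I_i}$,
\end{itemize}
with the following properties.

\NI (a) $|\chi(a)-\chi(1)\psi(a)|\le\eps\|a\|$ for all $a\in\clb_r$ and all functionals $0\le\chi\le\psi'$.

\NI (b) For every $Q\in\clq$ there is $Q'\in\clq$ with $|(\psi')^b(Q)-\psi^b(Q')|\le\eps\|b\|^2$ for all $b\in\clb_r$.

\NI (c) If $a\in\clb_r$ is a self-adjoint contraction and $Z$ is a residue class modulo some $g\le r$, then
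$$\|(A_{I_i\cap Z}(a)-\phi(a))P_i\|_{\psi'}\le\frac\eps K,\qquad
\|(A_{I_i\cap Z}(a)-\tilde\psi(a))(1-P_i)\|_{\psi'}\le\frac\eps K .$$

\NI (d) The orthogonal projections $E_i=P_i\prod_{i'<i}(1-P_{i'})$ satisfy $\psi'(E_i)\le\eps$ and $\|\psi'-\sum_i\psi'(E_i\,\cdot\,E_i)\|\le\eps$.

\head{PROOF} It suffices to take $\eps$ small and to prove the bounds up to absolute constant factors. The inequality $\psi'(e)>\mu$ then follows from (a). We choose parameters in the order $\delta,K,\iota,m,w,\ell$.

Let $\tilde\psi=(1-\eps)\psi+\eps\chi_0$, where $\chi_0$ is a faithful invariant product state. Then $\tilde\psi(e)\ge\psi(e)-\eps>\mu$. As $\chi_0$ varies, $s(\tilde\psi)$ covers a neighbourhood of $s$. Hence, if $\delta\le\eps^2$ is small enough, for every small $\iota>0$ we can arrange
$$(1-\delta)s(\tilde\psi)+\delta s(\phi)=s-\iota .$$
Choose an even $K$ with $(1-\delta)^K\le\eps$, and then $\iota$ very small. For large $m$ let $\rho$ be the density of $\tilde\psi$ on $[1,m]$. Take $\gamma$ and $\rho'$ from Proposition 3.1. We regard $\rho'$ as a density on $[1,L]$, $L=m\ell$, and call the $\ell$ subintervals of length $m$ {\it rows}. For large $m$ and $\ell$ the density $\sigma_0=(1-\delta)\rho'+\delta\,\phi|_{[1,L]}$ satisfies $s-2\iota<S(\sigma_0)/L<s$. By continuity and concavity of entropy there is $0<\nu\le2\iota/(\log d-s)$ such that
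$$\sigma=(1-\nu)\sigma_0+\nu d^{-L}1$$
has entropy exactly $Ls$. Let $\Theta$ and $\psi'$ be the corresponding product state and block state. Note that $\|\sigma-\rho'\|_1=O(\eps^2)$.

Call $j\in[1,L]$ {\it interior} if $j+[-r,r]$ lies in one row. The other $j$ form a fraction at most $2r/m\le\eps$.

\vsp
(a) The states $\Theta\theta^j$ are $\theta^L$-invariant factor states, so any two are equal or disjoint. Hence $\chi=L^{-1}\sum_j\chi_j\theta^j$ with $0\le\chi_j\le\Theta$. On $[1,L]$ the density of $\chi_j$ is $\sigma^{1/2}x\sigma^{1/2}$ for some effect $x$. With $a^\circ=a-\tilde\psi(a)$ and $j$ interior, it follows that
$$|\chi_j(\theta^j(a^\circ))|\le\|\sigma^{1/2}\theta^j(a^\circ)\sigma^{1/2}\|_1
\le\|\rho'^{1/2}\theta^j(a^\circ)\rho'^{1/2}\|_1+O(\eps)\|a\| .$$
Here we used the Powers--St\o rmer inequality $\|\sigma^{1/2}-\rho'^{1/2}\|_2^2\le\|\sigma-\rho'\|_1$. Now average over the rows, with the position inside the row fixed, and apply Proposition 3.1(b).

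\vsp
(b) Let $\|b\|\le1$, $b^\circ=b-\tilde\psi(b)$ and $c_j=\theta^j(b^\circ)$. By (a) the values of $\psi,\psi',\tilde\psi$ at $b$ agree up to $O(\eps)$. So it suffices to compare $\psi'(c_0^*Qc_0)$ with $\tilde\psi(c_0^*Q'c_0)$.

For $1\le j\le L$ let $Q_j\in\clb_{[1,L]}$ be obtained from $\theta^j(Q)$ by applying $\Theta$ to all other blocks. These effects are jointly measurable. Let $Q'_j$ be obtained from $Q_j$ by applying $\rho$ to all rows except the one containing $j$. The $Q'_j$ belonging to one row are jointly measurable inside the algebra of that row. So their periodic extension is jointly measurable, and $Q'=L^{-1}\sum_j\theta^{-j}(Q'_j)\in\clq$ by Lemma 2.1. With sums over interior $j$ and errors $O(\eps)$,
\begin{align*}
\psi'(c_0^*Qc_0)&\approx\frac1L\sum_j\tr(\rho'c_j^*Q_jc_j)
\approx\frac1L\sum_j\tr(\rho^{\otimes\ell}c_j^*Q_jc_j)\\
&=\frac1L\sum_j\tilde\psi(c_j^*Q'_jc_j)\approx\tilde\psi(c_0^*Q'c_0).
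\end{align*}
The second step is Proposition 3.1(c), used once for each position inside a row.

\vsp
(c) and (d). Let $w$ be a large multiple of $r!$, and let the $I_i$ be the intervals $\pm(2kL+[1,w])$, $1\le k\le K/2$. Let $P_i$ be the spectral projection of $A_{I_i}(e)$ for $[0,\mu]$. For all but a fraction $O(w/L)$ of the shifts $j$, the $r$-neighbourhoods of the intervals $j+I_i$ lie inside $K$ distinct blocks. Up to a norm error $O(w/L+K\nu)$, therefore, $\psi'$ is a mixture of states of the following form. A set $V\subseteq\{1,\dots,K\}$ is chosen by keeping each point with probability $\delta$. The block around $I_i$ carries $\phi$ if $i\in V$, and carries $\rho'$ otherwise. The norm error is as small as we please, by the choice of $\iota$ and $\ell$.

Write $A=A_{I_i\cap Z}(a)$. Total ergodicity gives $\|A-\phi(a)\|_\phi\to0$ as $w\to\infty$. Under $\rho^{\otimes\ell}$, for $w\ge m$, the mean of $A$ is within $O(r^2/m)$ of $\tilde\psi(a)$ and its variance is $O(rm/w)$. Since $\rho'\le\gamma^{-1}\rho^{\otimes\ell}$,
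$$\|A-\tilde\psi(a)\|_{\rho'}=O\big(r^2/m+(rm/\gamma w)^{1/2}\big).$$
As $\gamma$ does not depend on $w$ or $\ell$, both quantities can be made arbitrarily small, uniformly in $a$ and $Z$. Taking $a=e$ and using $\phi(e)<\mu<\tilde\psi(e)$, we see that in each state of the mixture the expectation of $P_i$ is arbitrarily close to $1_{i\in V}$. This proves (c) and $\psi'(E_i)\le\eps$. If $V\neq\emptyset$, the expectation of $E_{\min V}$ is arbitrarily close to $1$. Since $V=\emptyset$ has probability at most $\eps$, the rest of (d) follows. \qed

\section{Pure limit states and their isomorphisms:}

We begin with automorphisms that rotate long stretches of $\phi$ and do almost nothing elsewhere. Let $\cld\subset\clb$ be the diagonal subalgebra, viewed as functions on $\{1,\dots,d\}^{\IZ}$. For an integer $v\ge1$ and real $\tau$ put
$$\beta^v_\tau=\lim_{N\to\infty}\operatorname{Ad}\exp\Big(i\tau\sum_{|j|\le N}\min\big(A_{j+[1,v]}(e),\mu\big)\Big).$$
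These one parameter groups commute with each other and with $\theta$, and they fix $\cld$. The map $\beta^v_\tau$ multiplies each matrix unit of $\clb_R$ by a unitary in $\cld\cap\clb_{R+v}$. In particular it fixes $e_{kk'}$ for $k,k'\ne1$, and
\begin{equation}\label{rot}
\beta^v_\tau(e_{1k})=e_{1k}\exp(i\tau f_v)\qquad(k\ne1),
\end{equation}
where $f_v\in\cld$ takes values in $[0,1]$ and does not depend on the letter at the origin. We have $f_v=1$ whenever every interval of length $v$ through the origin contains the letter $1$ at most $\mu v-1$ times. Let $\phi_*$ be the product state of the vector $d^{-1/2}(1,\dots,1)$. Its restriction to $\cld$ is the uniform Bernoulli measure. Since $\mu>1/d$, Hoeffding's inequality shows that $\phi_*(f_v\ne1)\to0$ as $v\to\infty$.

Count the intervals of length $v$ that meet $[-R,R]$ and contain the letter $1$ fewer than $\mu v$ times outside $[-R,R]$. Let $h_{R,v}\in\cld$ be this number multiplied by $d^{4R+2}(2R+1)/v$. Only these intervals contribute to the phase acquired by a matrix unit of $\clb_R$, and each contributes at most $|\tau|(2R+1)/v$. That phase may be taken to commute with $\clb_R$. Expanding $x$ in matrix units, we get for every state $\chi$
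\begin{equation}\label{small}
\|(\beta^v_\tau(x)-x)y\|_\chi\le|\tau|\,\|x\|\,\|y\|\,\|h_{R,v}\|_\chi\qquad(x,y\in\clb_R).
\end{equation}
If $\chi$ is a block state with $\chi(e)>\mu$, the law of large numbers gives $\|h_{R,v}\|_\chi\to0$ as $v\to\infty$.

\vsp
Start from $\psi_0$, $r_0=v_0=1$ and $\eps_0=1/2$. At stage $n\ge1$ make the following choices.

\vsp
\NI 1. Apply Proposition 3.2 to $(\psi_{n-1},r_{n-1},\eps_{n-1})$. Call the resulting objects $\psi_n$, $\tilde\psi_n$, $K_n$, $I_{n,i}$, $P_{n,i}$, $E_{n,i}$.

\NI 2. Choose $R_n$ so that $[-R_n,R_n]$ contains the $r_{n-1}$-neighbourhood of every $I_{n,i}$. Choose $v_n>v_{n-1}$ so that $\phi_*(f_{v_n}\ne1)\le4^{-n}$, and so that $h_n=h_{R_n,v_n}$ satisfies $\|h_n\|_{\psi_n}<2^{-n}/(K_1\cdots K_n)$.

\NI 3. Choose an integer $C_n$ such that
\begin{equation}\label{dom}
\psi_n(x^*Qx)\le C_n\|x\|^2\,\psi_n(y^*Qy)
\end{equation}
for all $Q\ge0$, all $x\in\clb_n$, and all $y$ supported on any single site with $yy^*\ge1/4$. This is possible because $x$ and $y$ involve at most $2n+2$ blocks. If $\lambda$ is the least eigenvalue of the block density, any $C_n\ge4\lambda^{-2n-2}$ will do. Put $\Lambda_n=(nC_n)^2$.

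\NI 4. Choose $r_n\ge R_n+v_n+\Lambda_n$ and $\eps_n\le\min(\eps_{n-1}/2,\,1/\Lambda_n,\,1/(nK_n))$ so that every state $\omega$ within $2\eps_n$ of $\psi_n$ in norm on $\clb_{r_n}$ satisfies:

(i) $\|h_n\|_\omega<2^{-n}/(K_1\cdots K_n)$;

(ii) $S(\omega|_{[1,N]})<(s+1/n)N$ for some $N$;

(iii) $|\chi(a)-\chi(1)\psi_{n-1}(a)|<2\eps_{n-1}$ for all $0\le\chi\le\omega$ and all contractions $a\in\clb_{r_{n-1}}$.

\vsp
The last choice is possible because (i)--(iii) are weak$^*$ open conditions satisfied by $\psi_n$. For (iii), note that the triples $(\omega,\chi,a)$ violating the inequality form a compact set.

By Proposition 3.2(a), $\psi_N$ is within $2\eps_n$ of $\psi_n$ on $\clb_{r_n}$ for all $N\ge n$. So the $\psi_n$ converge to an invariant state $\omega$, which satisfies (i)--(iii) for every $n$. By (iii), every positive functional dominated by $\omega$ is a multiple of it. Thus $\omega$ is pure. By (ii) and upper semicontinuity, $s(\omega)=s$. From now on $(\clh,\pi,\Omega)$ is the GNS triple of this state.

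For a real sequence $t\in c_0$ put $\beta_{t,n}=\beta^{v_1}_{t_1}\cdots\beta^{v_n}_{t_n}$. It maps the algebra of any interval into that of its $v_n$-neighbourhood. In particular, for each local $a$ we have $\beta_{t,n-1}(a)\in\clb_{r_{n-1}}$ once $n$ is large.

\head{PROPOSITION 4.1} The strong limit $\pi_t(x)=\lim_n\pi(\beta_{t,n}(x))$ exists for all $x\in\clb$. The states $\omega_t=\la\Omega,\pi_t(\cdot)\Omega\ra$ are pure and invariant, have mean entropy $s$, and depend weak$^*$ continuously on $t\in c_0$. If $t-t'\in\ell^1$, then $\omega_t$ and $\omega_{t'}$ are isomorphic.

\head{PROOF} Suppose that $\beta_{t,n-1}(x)$ and $y$ lie in $\clb_{R_n}$. Then $\beta_{t,k-1}(x)\in\clb_{R_k}$ for all $k\ge n$. Summing (\ref{small}) with the help of (i) shows that the vectors $\pi(\beta_{t,k}(x)y)\Omega$ converge. By density the strong limits exist, and
\begin{equation}\label{tail}
\big\|\big(\pi_t(x)-\pi(\beta_{t,n-1}(x))\big)\pi(y)\Omega\big\|\le2^{1-n}K_n^{-1}\|t\|_\infty\|x\|\,\|y\| .
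\end{equation}
So $\pi_t$ is a representation, and $\theta$ is implemented in it by the same unitary as in $\pi$. Continuity in $t$ also follows from (\ref{tail}).

We have $\pi_t=\pi$ on $\cld$. If $x$ is a one site matrix unit, then $z=\pi(x^*)\pi_t(x)$ belongs to $\pi(\cld)''$, and $\pi(x)=\pi_t(x)z^*$. Hence $\pi(\clb)\subseteq\pi_t(\clb)''$. So $\pi_t$ is irreducible, and it is the GNS representation of the pure state $\omega_t$.

The algebra $\beta_{t,n}(\clb_{[1,N]})$ is a tensor factor of $\clb_{[1-v_n,N+v_n]}$ whose complement has dimension independent of $N$. Hence $\beta_{t,n}$ preserves mean entropy, and upper semicontinuity gives $s(\omega_t)\ge s$. By continuity in $t$ we also have $\omega_t\beta_{t,n}^{-1}\to\omega$, which gives $s\ge s(\omega_t)$.

Finally let $t'-t\in\ell^1$. By (\ref{rot}), the automorphisms $\beta_{t'-t,n}$ and their inverses converge pointwise in norm. The limit $\alpha$ commutes with $\theta$ and satisfies $\omega_t\alpha=\omega_{t'}$. \qed

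\vsp
Put $\xi_b=\pi(b)\Omega-\omega(b)\Omega$. The next statement says that, to an effect in $\clq$, these vectors look like excitations of the mixed state $\psi_n$. It is essential that the bound does not depend on the range of the effect.

\head{PROPOSITION 4.2} For all $t\in c_0$, $n\ge1$ and $Q\in\clq$ there is an effect $Q'$ such that
$$|\la\xi_b,\pi_t(Q)\xi_b\ra-\psi_n^b(Q')|\le4\eps_n\|b\|^2\qquad(b\in\clb_{r_n}).$$

\head{PROOF} The algebra $\clb_{r_n}$ is finite dimensional. So for large $M$, and then large $N$, the first term is within $2\eps_n\|b\|^2$ of $\psi_N^b(\beta_{t,M}(Q))$ for all such $b$. Since $\beta_{t,M}(Q)\in\clq$, we may apply Proposition 3.2(b) at the stages $N,N-1,\dots,n+1$. The errors add up to at most $2\eps_n\|b\|^2$. \qed

\vsp
We now show that $\clq$ sees the planted blocks. Write $A_{n,i}=A_{I_{n,i}}$ and $\phi_{t,n}=\phi\beta_{t,n-1}$.

\head{PROPOSITION 4.3} Let $t\in c_0$ and let $\xi\perp\Omega$ be a unit vector.

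\NI (a) For every local effect $a$ there are $Q_n\in\clq$, defined for large $n$, such that $Q_n\ge A_{n,i}(a)$ for all $i$ and
$$\la\xi,\pi_t(Q_n)\xi\ra\le\max\big(\omega_t(a),\phi_{t,n}(a)\big)+o(1).$$

\NI (b) If $a\in\clb$ is any effect and $Q_n\in\clq$ satisfy $Q_n\ge A_{n,i}(a)$ for all $i$, then
$$\la\xi,\pi_t(Q_n)\xi\ra\ge\phi_{t,n}(a)-o(1).$$

\head{PROOF} The effects constructed in (a) will not depend on $\xi$. So in both parts we may assume by density that $\xi=\pi(b)\Omega$, with $b$ local and $\omega(b)=0$. We take $n$ so large that $b\in\clb_{r_{n-1}}$.

\vsp
(a) Choose $g$ so that the elements $\theta^{gj}(a)$ have disjoint supports. For $r_{n-1}\ge g$ put
$$Q_n=\frac1g\sum_{Z\in\IZ/g\IZ}\ \max_iA_{I_{n,i}\cap Z}(a),$$
where each maximum is taken in a commutative algebra. Then $Q_n\ge A_{n,i}(a)$. Lemma 2.1, applied to the commuting effects $\max_iA_{(j+I_{n,i})\cap g\IZ}(a)$, $j\in\IZ$, shows that $Q_n\in\clq$.

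Let $a'=\beta_{t,n-1}(a)\in\clb_{r_{n-1}}$ and $M=\max(\tilde\psi_n(a'),\phi(a'))$. The element $\beta_{t,n-1}(Q_n)\in\clb_{R_n}$ is given by the same formula with $a'$ in place of $a$. It is therefore at most
$$M+\frac1g\sum_Z\sum_i\big(A_{I_{n,i}\cap Z}(a')-M\big)_+ .$$
Each positive part commutes with $b$. By Proposition 3.2(c) its $\psi_n$-norm is at most $2\eps_{n-1}/K_n$. Using (\ref{tail}) we obtain
$$\la\xi,\pi_t(Q_n)\xi\ra=\psi_n(b^*\beta_{t,n-1}(Q_n)b)+o(1)\le M+o(1).$$
Finally $\tilde\psi_n(a')=\omega(a')+O(\eps_{n-1})=\omega_t(a)+o(1)$, and $\phi(a')=\phi_{t,n}(a)$.

\vsp
(b) Put $b_i=bE_{n,i}=E_{n,i}b\in\clb_{R_n}$ and $\zeta_i=\pi(b_i)\Omega$. For $\chi=\omega$ and for $\chi=\psi_n$, the Cauchy--Schwarz inequality and Proposition 3.2(d) give
$$\sum_i|\chi(b_i)|^2\le\sum_i\chi(E_{n,i})\chi(b_i^*b_i)\le\|b\|^2\max_i\chi(E_{n,i})\to0 .$$
So subtracting the means from the $b_i$ changes the sums below only by $o(1)$. Let $Q'_n$ be given by Proposition 4.2. Use that proposition for $b$, then Proposition 3.2(d), and then Proposition 4.2 for each $b_i$. Since $K_n\eps_n\to0$, we get
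\begin{align*}
\la\xi,\pi_t(Q_n)\xi\ra&=\psi_n(b^*Q'_nb)+o(1)=\sum_i\psi_n(b_i^*Q'_nb_i)+o(1)\\
&=\sum_i\la\zeta_i,\pi_t(Q_n)\zeta_i\ra+o(1)\ \ge\ \sum_i\la\zeta_i,\pi_t(A_{n,i}(a))\zeta_i\ra+o(1).
\end{align*}

It remains to show that the last sum is $\phi_{t,n}(a)+o(1)$. Both expressions are functionals of $a$ of norm at most $1$, so we may take $a$ local. Put $a'=\beta_{t,n-1}(a)$. By (\ref{tail}) and $K_n\eps_n\to0$, the sum equals $\sum_i\psi_n(b_i^*A_{n,i}(a')b_i)+o(1)$. The element $A_{n,i}(a')$ commutes with $b$ and with $P_{n,i'}$ for $i'\neq i$. So Proposition 3.2(c) gives
$$\|(A_{n,i}(a')-\phi(a'))b_i\|_{\psi_n}\le\|b\|\,\eps_{n-1}/K_n .$$
As $\sum_i\psi_n(b_i^*b_i)\to1$ by Proposition 3.2(d), the claim follows. \qed

\head{THEOREM 4.4} Let $\alpha$ be an automorphism of $\clb$ with $\alpha\theta=\theta^{\pm1}\alpha$ and $\omega_t\alpha=\omega_{t'}$. Then
$$\phi_{t,n}\alpha-\phi_{t',n}\to0$$
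in the weak$^*$ topology.

\head{PROOF} There is a unitary $W$ on $\clh$ with $W\Omega=\Omega$ and $W\pi_{t'}(x)W^*=\pi_t(\alpha(x))$. Fix a unit vector $\xi\perp\Omega$ and a local effect $a$, and take $Q_n$ from Proposition 4.3(a) for $t'$. Then $\alpha(Q_n)\in\clq$. Moreover $\alpha(Q_n)\ge A_{n,i}(\alpha(a))$ for all $i$, since the family of intervals is symmetric. Proposition 4.3(b), for $t$ and $W\xi$, gives
$$\phi_{t,n}(\alpha(a))\le\la\xi,\pi_{t'}(Q_n)\xi\ra+o(1)\le\max\big(\omega_{t'}(a),\phi_{t',n}(a)\big)+o(1).$$

Let $(\chi,\chi')$ be a limit point of $(\phi_{t,n}\alpha,\phi_{t',n})$. Apply the inequality to $a$ and to $1-a$, and use density. For every effect $a$ we find that $\chi(a)$ lies between $\omega_{t'}(a)$ and $\chi'(a)$. The same argument for $\alpha^{-1}$ shows that $\chi'(a)$ lies between $\omega_{t'}(a)$ and $\chi(a)$. Hence $\chi=\chi'$. \qed

\section{Classification, Kolmogorov's property and time reversal:}

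An equivalence relation on a standard Borel space is {\it classifiable by countable structures} if there is a Borel map to the countable structures of some countable language under which two points are equivalent exactly when their images are isomorphic.

We recall Hjorth's theorem [Hj]. Let a Polish group act continuously on a Polish space. Given a point $x$, an open set $U\ni x$ and a neighbourhood $V$ of the identity, the {\it local orbit} consists of the points reached from $x$ by finitely many steps in $V$ without leaving $U$. The action is {\it turbulent} if every orbit is dense and meagre and every local orbit is somewhere dense. Hjorth's theorem says that a Borel map to countable structures which sends each orbit of a turbulent action into one isomorphism class sends a comeagre set into one isomorphism class.

The translation action of $\ell^1$ on $c_0$ is turbulent. Its orbits are dense and meagre, and for convex $U$ the local orbit of $x$ is all of $(x+\ell^1)\cap U$.

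\head{THEOREM 5.1} Let $d\ge2$ and $0<s<\log d$. Isomorphism of pure invariant states of mean entropy $s$ on $\otimes_{\IZ}M_d$ has continuum many classes and is not classifiable by countable structures.

\head{PROOF} Carry out the construction with $\phi=\phi_*$, and put $T_n(t)=\sum_{k<n}t_k$. By (\ref{rot}),
$$\phi_{t,n}(e_{12})=\frac1d\,e^{iT_n(t)}\,\phi_*\Big(\exp\Big(i\sum_{k<n}t_k(f_{v_k}-1)\Big)\Big).$$
Almost surely only finitely many $f_{v_k}$ differ from $1$, and with probability at least $2/3$ none does. So the last factor converges to a number of modulus at least $1/3$.

Fix $t$, and choose a subsequence $n_1<n_2<\cdots$ along which $\phi_{t,n}$ converges weak$^*$. If $\omega_{t'}$ is isomorphic to $\omega_t$, Theorem 4.4 shows that $\phi_{t',n}$ converges along the same subsequence. Thus $t'$ belongs to
$$G=\{t'\in c_0:\ \exp(iT_{n_j}(t'))\mbox{ converges as }j\to\infty\}.$$
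This is a Borel subgroup of $c_0$. It is proper: pass to a subsequence of $(n_j)$ whose gaps tend to infinity, and spread a total of $\pi$ evenly over each gap. A non-meagre Borel subgroup is open, by Pettis's theorem [Ke], and $c_0$ is connected. So $G$ is meagre.

We have shown that each isomorphism class has meagre preimage under the continuous map $t\mapsto\omega_t$. By Proposition 4.1 this map sends each coset of $\ell^1$ into a single class. Hjorth's theorem now excludes a classification by countable structures.

The relation that $\omega_t$ and $\omega_{t'}$ are isomorphic is analytic, so it has the Baire property. It is meagre in $c_0\times c_0$ by the Kuratowski--Ulam theorem. Mycielski's theorem [Ke] then gives a perfect set of parameters with pairwise non-isomorphic states. \qed

\head{THEOREM 5.2} For every admissible $\phi$ and every $t\in c_0$, the pure state $\omega_t$ admits no counters. Hence neither $\omega_t$ nor its mirror image is isomorphic to a state with Kolmogorov's property on any spin chain.

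\head{PROOF} Suppose that $\xi$ and $c$ are as in (\ref{counter}). Choose a local $b$ with $\|\xi_b-\xi\|\le1/4$, and a unitary $u\in\clb_{\{0\}}$ with $\omega(u)=0$. Let $n$ be so large that $b\in\clb_n$ and $|\psi_n(u)|\le1/2$. Take $Q$ satisfying (\ref{counter}) for $\Lambda=\Lambda_n$. Since $\|Q\|\le2\la\xi,\pi_t(Q)\xi\ra$, we have $\|\pi_t(Q)^{1/2}\xi_b\|\ge\frac12\|\pi_t(Q)^{1/2}\xi\|$. Therefore
\begin{equation}\label{low}
\la\xi_b,\pi_t(Q)\xi_b\ra\ge\frac c4\,\Lambda_n^{-1/2}.
\end{equation}

Evaluate the first inequality of (\ref{counter}) in the vector $\pi(u)\Omega$. We find $1\le j\le\Lambda_n$ such that $u'=\theta^{-j}(u)\in\clb_{r_n}$ satisfies $\la\xi_{u'},\pi_t(Q)\xi_{u'}\ra\le2/\Lambda_n$. Let $Q'$ be given by Proposition 4.2. Then $\psi_n^{u'}(Q')\le6/\Lambda_n$. Apply (\ref{dom}) with $x=b-\psi_n(b)$ and $y=u'-\psi_n(u)$, and use Proposition 4.2 once more. This gives
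$$\la\xi_b,\pi_t(Q)\xi_b\ra\le\frac{28\,C_n\|b\|^2}{\Lambda_n}=\frac{28\,\|b\|^2}{n}\,\Lambda_n^{-1/2},$$
which contradicts (\ref{low}) for large $n$. The second statement follows from Theorem 2.2. \qed

\head{THEOREM 5.3} Let $d\ge2$ and $0<s<\log d$. There is a pure invariant state $\omega$ of mean entropy $s$ such that no automorphism $\alpha$ of $\clb$ satisfies both $\omega\alpha=\omega$ and $\alpha\theta=\theta^{-1}\alpha$.

\head{PROOF} A generic measure preserving transformation is weakly mixing, has zero entropy, and is not isomorphic to its inverse [Gl,dJ]. By Krieger's generator theorem [Gl], such a transformation is isomorphic to the shift on $\{1,\dots,d\}^{\IZ}$ with some invariant measure $\nu$. Label the letters so that $1$ is a least frequent one. Let $\phi$ be the composition of $\nu$ with the conditional expectation onto $\cld$. Then $\phi(e)\le1/d$. On products of local elements with disjoint supports $\phi$ sees only their diagonal parts, so weak mixing of $\nu$ makes $\phi$ totally ergodic.

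Let $\omega$ be the pure state built from $\phi$ in Section 4. If $\alpha$ existed, Theorem 4.4 with $t=t'=0$ would give $\phi\alpha=\phi$. Then $\alpha$ would act on the centre of $\pi_\phi(\clb)''$, preserving the state and conjugating the shift to its inverse. It remains to identify this centre with $L^\infty(\nu)$.

Let $[x]$ be the set of configurations that differ from $x$ at finitely many sites. The algebra $\clb$ acts irreducibly on each $\ell^2([x])$, and $\phi$ is the vector state of the field $(\delta_x)$ in $\int^\oplus\ell^2([x])\,d\nu(x)$. Since $\nu$ has zero entropy, every $f\in L^\infty(\nu)$ is a bounded almost everywhere limit of local functions $f_n$ depending only on sites to the right of $n$ [Gl]. The operators representing $f_n$ converge strongly to the operator that acts as the scalar $f(x)$ on the fibre over $x$. So the generated von Neumann algebra contains all these scalar fields, and hence all decomposable operators. The vector $(\delta_x)$ is therefore cyclic, and the centre is $L^\infty(\nu)$ with its shift. This contradicts the choice of $\nu$. \qed

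\vsp
All these examples have positive mean entropy, because Proposition 3.2 removes almost no entropy from a locally faithful state. We leave open whether every pure invariant state of mean entropy zero is isomorphic to a product state.

\bigskip
\centerline{\bf REFERENCES}

\begin{itemize}

\item{[BR]} Bratteli, O., Robinson, D.W.: Operator Algebras and Quantum Statistical Mechanics I, II. Springer.

\item{[BT]} Beigi, S., Tomamichel, M.: Lower bounds on error exponents via a new quantum decoder. arXiv:2310.09014.

\item{[dJ]} del Junco, A.: Disjointness of measure-preserving transformations, minimal self-joinings and category. Ergodic Theory and Dynamical Systems I, Progr. Math. 10, Birkh\"auser (1981), 81--89.

\item{[DHLST]} DiVincenzo, D.P., Horodecki, M., Leung, D.W., Smolin, J.A., Terhal, B.M.: Locking classical correlations in quantum states. Phys. Rev. Lett. 92 (2004), 067902.

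\item{[FNW]} Fannes, M., Nachtergaele, B., Werner, R.F.: Abundance of translation invariant pure states on quantum spin chains. Lett. Math. Phys. 25 (1992), 249--258.

\item{[FW]} Foreman, M., Weiss, B.: An anti-classification theorem for ergodic measure preserving transformations. J. Eur. Math. Soc. 6 (2004), 277--292.

\item{[FZ]} Farkas, S., Zimbor\'as, Z.: On the sharpness of the zero-entropy-density conjecture. J. Math. Phys. 46 (2005), 123301.

\item{[Gl]} Glasner, E.: Ergodic Theory via Joinings. Amer. Math. Soc., 2003.

\item{[Hj]} Hjorth, G.: Classification and Orbit Equivalence Relations. Amer. Math. Soc., 2000.

\item{[HLSW]} Hayden, P., Leung, D., Shor, P.W., Winter, A.: Randomizing quantum states: constructions and applications. Comm. Math. Phys. 250 (2004), 371--391.

\item{[Ke]} Kechris, A.S.: Classical Descriptive Set Theory. Springer, 1995.

\item{[KLP]} Kerr, D., Li, H., Pichot, M.: Turbulence, representations, and trace-preserving actions. arXiv:0808.1907.

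\item{[LdW]} Lin, H.-H., de Wolf, R.: Getting almost all the bits from a quantum random access code. arXiv:2506.01903.

\item{[LvL]} Liu, R., van Luijk, L.: An entropic characterization of Haag duality. arXiv:2609.13550.

\item{[LY]} Liu, R., Yi, J.: Translation-invariant pure states with exotic half-chain factors. arXiv:2610.24154.

\item{[MMU]} M\'easson, C., Montanari, A., Urbanke, R.: Maxwell construction: the hidden bridge between iterative and maximum a posteriori decoding. IEEE Trans. Inform. Theory 54 (2008), 5277--5307.

\item{[Mo1]} Mohari, A.: Pure inductive limit state and Kolmogorov's property. arXiv:0704.1987.

\item{[Mo2]} Mohari, A.: Isomorphism theorem for Kolmogorov states of $\otimes_{n\in\IZ}M_d^{(n)}(\IC)$. arXiv:1309.7606.

\item{[MS]} Mingo, J.A., Speicher, R.: Free Probability and Random Matrices. Springer, 2017.

\item{[NP]} Nicoara, R., Popa, S.: Connes--St\o rmer Bernoulli shifts of same entropy are isomorphic. arXiv:2612.17299.

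\item{[OS]} Ornstein, D.S., Shields, P.C.: An uncountable family of $K$-automorphisms. Adv. Math. 10 (1973), 63--88.

\item{[OW]} Ornstein, D.S., Weiss, B.: Every transformation is bilaterally deterministic. Israel J. Math. 21 (1975), 154--158.

\item{[Po]} Powers, R.T.: Representations of uniformly hyperfinite algebras and their associated von Neumann rings. Ann. of Math. 86 (1967), 138--171.

\end{itemize}

\end{document}
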